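\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rmk}{Remark}[section]
\newcommand{\prob}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\LL}{\mathrm{left}}
\newcommand{\RR}{\mathrm{right}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}

\title{The second class particle of TASEP on a ring in relaxation time scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We add a second class particle to the stationary totally asymmetric simple exclusion process on a ring of size $L$ and follow its total displacement, laps included. We find the distribution of this displacement at every finite time, and its limit when time is of order $L^{3/2}$. The limit is expressed through Fredholm determinants, and is obtained jointly with that of the height function.
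\end{abstract}

\section{Introduction}

Take a ring $\Z_L$ carrying $N\ge1$ first class particles, $N'\ge 1$ holes and one second class particle, so that $L=N+N'+1$. Write these as $1$, $0$ and $2$. On each bond the exchanges $10\to01$, $12\to21$ and $20\to02$ occur at rate one. The second class particle starts at site $0$, and $X(t)\in\Z$ is the number of its right jumps minus the number of its left jumps up to time $t$. Counting it as a particle gives a totally asymmetric simple exclusion process (TASEP) $\eta^+$ with $N+1$ particles. Counting it as a hole gives a TASEP $\eta^-$ with $N$ particles.

We extend any TASEP $\eta$ on the ring periodically to $\Z$ and set
\begin{equation}
n_t(a)=\sum_{j=0}^{a-1}\eta_j(0)-\#\{\text{jumps from $a-1$ to $a$ during }[0,t]\},\qquad a\in\Z,
\end{equation}
where the sum means $-\sum_{j=a}^{-1}\eta_j(0)$ if $a\le0$. The usual height function at $a$ equals $a-2n_t(a)$ up to a bounded error. For the functions $n^\pm_t$ attached to $\eta^\pm$ we have
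\begin{equation}\label{eq:laps}
n^-_t(a)-n^+_t(a)=\left\lfloor\frac{X(t)-a}{L}\right\rfloor .
\end{equation}

Our interest is in $X(t)$ in the relaxation time scale $t\asymp L^{3/2}$. For a single TASEP this scale is well understood. The one-point law of the height was found by Prolhac \cite{Pro} (not rigorously), Baik and Liu \cite{BL18} and Liu \cite{Liu}. Multi-point laws and general initial data were treated in \cite{BL19,BL21,BLL}. By~\eqref{eq:laps}, however, $X(t)$ is an order one difference of two coupled heights, each of which fluctuates on the scale $L^{1/2}$. The separate laws of $\eta^\pm$ give the position modulo $L$, through $\prob(X(t)\equiv \ell)=\EE\eta^+_\ell(t)-\EE\eta^-_\ell(t)$, but not the distribution of the number of laps.

The earlier results on the laps that we know of concern $t\to\infty$ on a fixed ring. Derrida and Evans \cite{DE} computed the large deviation function of $X(t)$ by Bethe ansatz. They found a diffusion constant asymptotic to $\frac14\sqrt{\pi\rho(1-\rho)L}$ at density $\rho$; see also \cite{BFMM,Can}. The corresponding quantity for a directed polymer on a cylinder is its winding number. Its variance was studied by Brunet \cite{Bru}, and a central limit theorem was proved by Gu and Komorowski \cite{GK}. The periodic directed landscape of Aggarwal, Corwin and Schmid \cite{ACS} is the natural setting for the relaxation time limit of such quantities. To our knowledge, though, no formula for the law of $X(t)$ has been available, either at finite time or in the relaxation time scale. We obtain both.

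We call the initial condition \emph{uniform} if all $\binom{L-1}{N}$ arrangements of the first class particles are equally likely. Then $\eta^\pm$ are stationary TASEPs conditioned on the initial state of site $0$. We call it \emph{step} if the first class particles occupy $1,\dots,N$.

\begin{thm}\label{thm:main}
Fix $\tau>0$ and $0<c_1<c_2<1$. Let $N=N_L$ satisfy $c_1L\le N\le c_2L$, and put
\begin{equation}\label{eq:time}
\rho=\frac{N+1}{L+1},\qquad t=\frac{\tau}{\sqrt{\rho(1-\rho)}}L^{3/2}+O(L).
\end{equation}
Under the uniform initial condition, for every $\gamma\in\R$,
\begin{equation}
\lim_{L\to\infty}\prob\left(\frac{X(t)-(1-2\rho)t}{L}\le\gamma\right)=F_X(\gamma;\tau),
\end{equation}
with $F_X$ given by~\eqref{eq:FX}. It is a continuous distribution function, and $F_X(\gamma;\tau)+F_X(-\gamma;\tau)=1$.
\end{thm}

Theorem~\ref{thm:main} is deduced from a local limit theorem which also keeps track of the height.

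\begin{thm}\label{thm:local}
In the setting of Theorem~\ref{thm:main}, let $a=a_L$ and $k=k_L$ be integers with
\begin{equation}\label{eq:ak}
\frac{a-(1-2\rho)t}{L}\to\gamma,\qquad \frac{k-\rho a+\rho(1-\rho)t}{\sqrt{\rho(1-\rho)L}}\to s .
\end{equation}
Let $p_U$ and $p_S$ be the functions in~\eqref{eq:pU} and~\eqref{eq:pS}.
\begin{enumerate}
\item[(a)] Under the uniform initial condition,
\[
\sqrt{\rho(1-\rho)L}\;\prob\big(n^+_t(a)=k,\ a\le X(t)<a+L\big)\to p_U(s,\gamma;\tau).
\]
\item[(b)] Under the step initial condition, with $\hat a=a+N+1$ and $\hat k=k+N+1$,
\[
\sqrt{\rho(1-\rho)L}\;\prob\big(n^+_t(\hat a)=\hat k,\ \hat a\le X(t)<\hat a+L\big)\to p_S(s,\gamma;\tau).
\]
\end{enumerate}
\end{thm}

\begin{rmk}
Nothing changes if $\rho$ is replaced by $N/L$. For the step initial condition we prove only the local statement (b), and not that the limit has total mass one.
\end{rmk}

On $\Z$ the situation is simpler. There the law of the second class particle is the normalized two-point function of one stationary TASEP \cite{PS}, so its $t^{2/3}$ fluctuations can be read off from the variance of the height \cite{FS,BFP}. The ring version of this argument leads to the two-point function in \cite{Liu}, which is periodic in $\gamma$. The function $F_X$ contains the information that is lost in this periodization. For instance, it describes how the current responds when one particle is added. The following is immediate from Theorem~\ref{thm:main},~\eqref{eq:laps} and~\eqref{eq:FX}.

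\begin{cor}
In the setting of Theorem~\ref{thm:main}, if $a=(1-2\rho)t+\gamma L+o(L)$, then for every $j\in\Z$,
\[
\lim_{L\to\infty}\prob\big(n_t^-(a)-n_t^+(a)=j\big)=\int_\R p_U(s,\gamma+j;\tau)\,\dd s .
\]
\end{cor}

The idea behind the proof is that of Liu \cite{Liu}. He sums a Bethe determinant over all initial configurations. The sum telescopes column by column, and the Bethe equation turns what is left into a difference operator acting on the step formula. We show that this also works with a second class particle. The resulting difference now shifts the observation point by a full lap, so it stays a finite difference in the limit.

To run the argument we need a finite time formula for the pair $(\eta^+,\eta^-)$. The Bethe equation and eigenfunctions we use are those of \cite{DE}, in different variables. Integrating over the constant in the Bethe equation, and expanding in left and right roots, are devices of \cite{BL18}. Our equation has two constants, and the main new step is the evaluation of the double integral over them (Lemma~\ref{lm:initial}).

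Section~\ref{sec:limit} defines the limit functions. Section~\ref{sec:exact} contains the finite time formula, and Section~\ref{sec:asym} its asymptotics. The tail bounds needed for Theorem~\ref{thm:main} are in Appendix~\ref{sec:tails}.

\section{Limiting distribution $F_X$}\label{sec:limit}

Let $y\in\R$ and let $z$ lie on the circle
\begin{equation}\label{eq:circle}
|z|=\frac1{50(1+|y|)} .
\end{equation}
In the strip $|\Re\xi|\le2$ we have $|z(\xi-\ii y)e^{\xi^2/2}|\le 2e^2/50<1/2$. Define
\begin{equation}\label{eq:mu}
\mu(\xi)=\log\big(1-z(\xi-\ii y)e^{\xi^2/2}\big),\qquad
\Theta(\xi)=\int_{\ii\R}\frac{\mu(\xi')}{\xi'-\xi}\frac{\dd\xi'}{2\pi\ii},\qquad
\Phi(\xi)=-\frac\tau3\xi^3+\frac\gamma2\xi^2+s\xi .
\end{equation}
Here $\mu$ is defined in the strip and $\Theta$ off the imaginary axis. Vertical lines are always oriented upwards. The solutions of
\begin{equation}\label{eq:limitbethe}
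e^{-\xi^2/2}=z(\xi-\ii y)
\end{equation}
form two sets, $\mathcal S_\LL\subset\{\Re\xi<-2\}$ and $\mathcal S_\RR\subset\{\Re\xi>2\}$. Give them the weights
\begin{equation}\label{eq:omega}
\omega(\xi)=\frac{e^{\pm(\Phi(\xi)+2\Theta(\xi))}}{\xi+(\xi-\ii y)^{-1}},
\end{equation}
with the upper sign on $\mathcal S_\LL$ and the lower sign on $\mathcal S_\RR$. The kernel
\[
\mathcal K(\xi,\xi')=\omega(\xi)\sum_{\zeta\in\mathcal S_\RR}\frac{\omega(\zeta)}{(\xi-\zeta)(\xi'-\zeta)}
\]
on $\mathcal S_\LL$ has the Fredholm determinant
\begin{equation}\label{eq:fred}
\det(I+\mathcal K)=\sum_{\substack{U\subset\mathcal S_\LL,\ V\subset\mathcal S_\RR\\ |U|=|V|<\infty}}
\det\left[\frac1{\xi-\zeta}\right]_{\xi\in U,\zeta\in V}^2\ \prod_{\xi\in U\cup V}\omega(\xi).
\end{equation}
Set
\begin{equation}\label{eq:D}
\mathcal D(\gamma)=\mathcal D(\gamma;s,\tau,y,z)=\exp\left(\int_{1+\ii\R}\big(\Phi'(\xi)+\Theta'(\xi)\big)\mu(\xi)\frac{\dd\xi}{2\pi\ii}\right)\det(I+\mathcal K).
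\end{equation}
With the $z$-integrals taken over~\eqref{eq:circle}, the limit functions are
\begin{align}
p_U(s,\gamma;\tau)&=\frac1{\sqrt{2\pi}}\int_\R\oint\big[\mathcal D(\gamma+2)-3\mathcal D(\gamma+1)+3\mathcal D(\gamma)-\mathcal D(\gamma-1)\big]\frac{\dd z}{2\pi\ii z^2}\,\dd y,\label{eq:pU}\\
p_S(s,\gamma;\tau)&=\frac1{2\pi}\int_\R\oint\big[\mathcal D(\gamma+2)-2\mathcal D(\gamma+1)+\mathcal D(\gamma)\big]\frac{\dd z}{2\pi\ii z}\,\dd y,\label{eq:pS}\\
F_X(\gamma;\tau)&=\sum_{j\ge1}\int_\R p_U(s,\gamma-j;\tau)\,\dd s.\label{eq:FX}
\end{align}
Section~\ref{sec:asym} shows that these series and integrals converge absolutely. The differences in $\gamma$ must be taken before integrating, because they supply the decay in $y$.

If the factor $\xi-\ii y$ is deleted from~\eqref{eq:mu} and~\eqref{eq:limitbethe}, and the term $(\xi-\ii y)^{-1}$ from~\eqref{eq:omega}, then $\mathcal D$ becomes the integrand of the one-point law in \cite{BL18}. That integrand is periodic in $\gamma$, whereas $\mathcal D$ is not.

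We expect $F_X$ to approach, after rescaling, the Pr\"ahofer--Spohn law as $\tau\to0$. As $\tau\to\infty$ we expect a Gaussian law of variance $\sqrt\pi\,\tau/4$, in agreement with \cite{DE}. These two limits are not proved here.

\section{An exact formula of the joint distribution}\label{sec:exact}

Throughout this section $N$ and $N'$ are fixed. Put $M=N+1$ and $M'=N'+1$, so that $M+M'=L+1$.

We describe the configuration as seen from the second class particle. For $j\in\Z$, let $X+j+b_j$ be the position of the particle of $\eta^+$ which is $j$ places to its right. Then
\[
0=b_0\le b_1\le\dots\le b_N\le N',\qquad b_{j+M}=b_j+N',
\]
and $b=(b_0,\dots,b_N)$ determines the configuration. Likewise, let $X-i-b'_i$ be the position of the hole of $\eta^-$ which is $i$ places to its left. Then $b'_0=0$ and $b'_{i+M'}=b'_i+N$.

For nonzero $\alpha,\beta\in\mathbb C$ let
\begin{equation}
q(w)=Q(w)-\psi(w),\qquad Q(w)=w^M(1+w)^{M'},\qquad\psi(w)=\alpha(1+w)+\beta w .
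\end{equation}
Neither $0$ nor $-1$ is a root of $q$. Suppose for the moment that the $L+1$ roots are simple. The letter $S$ stands for a set of $M$ roots, $v$ for its elements, and $u$ for the other $M'$ roots. Define
\begin{equation}
\sigma=\prod_v(1+v),\qquad\sigma'=\prod_u(-u),\qquad T=\sigma^{M'}\sigma'^{-M},\qquad
G_b(S)=\frac{\det[v^j(1+v)^{b_j}]}{\det[v^j]},
\end{equation}
where the rows are indexed by $v\in S$ and the columns by $0\le j\le N$. From $q(0)=-\alpha$ and $Q(v)=\psi(v)$ we get
\begin{equation}\label{eq:sT}
\sigma'=\frac{(-1)^N\alpha}{\prod_v v},\qquad T=\prod_v\frac{\psi(v)}\alpha .
\end{equation}

Write $\langle f\rangle=\sum_{q(w)=0}f(w)/q'(w)$. For integers $A,B$ let
\begin{equation}\label{eq:Z}
\begin{split}
Z_t(b;A,B)&=\sum_S\frac{G_b(S)\,\sigma^A\sigma'^B e^{t\sum v}}{\prod_{v,u}(v-u)}\\
&=\big((-1)^N\alpha\big)^B\det\Big[\big\langle w^{N-i+j-B}(1+w)^{A+b_j}e^{tw}\big\rangle\Big]_{i,j=0}^N .
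\end{split}
\end{equation}
The second equality is the Cauchy--Binet formula together with
\begin{equation}\label{eq:vdm}
\prod_vq'(v)=(-1)^{\binom M2}\det[v^j]^2\prod_{v,u}(v-u).
\end{equation}
Since $\langle f\rangle$ is a contour integral of $f/q$ around the roots, $Z_t$ extends analytically to all nonzero $\alpha,\beta$. At $t=0$ it is a Laurent polynomial. We write $\CT$ for the constant term $\oint\oint\frac{\dd\alpha}{2\pi\ii\alpha}\frac{\dd\beta}{2\pi\ii\beta}$. Finally, let
\begin{equation}
\Omega_{k,a}(S)=\frac{\sigma^{M'+k-a}\sigma'^{M+k}e^{t\sum v}}{\prod_{v,u}(v-u)},\qquad
\Gamma(S)=\Big(1-\frac\sigma T\Big)\Big(1-\frac1{\sigma'T}\Big).
\end{equation}

\begin{thm}\label{thm:exact}
Let $a,k\in\Z$ and $t\ge0$. For every deterministic initial configuration $b$,
\begin{align}
\prob_b\big(n^+_t(a)\le k\ \text{ or }\ n^-_t(a)<k\big)&=\CT\, Z_t(b;M'+k-a,k),\label{eq:cdf}\\
\prob_b\big(n^+_t(a)=k,\ a\le X(t)<a+L\big)&=\CT\sum_SG_b(S)\,\sigma'^{-M}\,\Gamma(S)\,\Omega_{k,a}(S).\label{eq:pmf}
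\end{align}
Under the uniform initial condition,
\begin{equation}\label{eq:unif}
\prob\big(n^+_t(a)=k,\ a\le X(t)<a+L\big)=\frac{(-1)^N}{\binom{L-1}N}\CT\frac1{\alpha+\beta}\sum_S(T-1)\,\Gamma(S)\,\Omega_{k,a}(S).
\end{equation}
\end{thm}

\begin{proof}
Let $m(t)$ and $m'(t)$ count the right and left jumps of the second class particle, so that $X=m-m'$. We use three lemmas, whose proofs come afterwards.

\begin{lm}\label{lm:eigen}
For every $S$ we have $\EE_b\big[G_{b(t)}(S)\,\sigma^{m(t)}\sigma'^{m'(t)}\big]=e^{t\sum v}G_b(S)$.
\end{lm}

\begin{lm}\label{lm:initial}
$\CT Z_0(b;A,B)$ equals $1$ if $A+b_B\ge M'$ or $B+b'_A\ge M$, and equals $0$ otherwise.
\end{lm}

\begin{lm}\label{lm:sum}
If $\alpha+\beta\ne0$, then $\displaystyle\sum_bG_b(S)=(-1)^N\,\frac{\sigma^{M'}-\sigma'^M}{\alpha+\beta}$.
\end{lm}

Put $A_0=M'+k-a$, $A=A_0+m(t)$ and $B=k+m'(t)$. Lemma~\ref{lm:eigen} gives
\[
\EE_b\, Z_0(b(t);A,B)=Z_t(b;A_0,k).
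\]
We integrate this over a torus on which the roots are simple: take $|\alpha|$ small and then $|\beta|$ much smaller. On the torus $|Z_0|\le C^{1+m+m'}$, and $m+m'$ is dominated by a Poisson variable, so Fubini's theorem applies. By Lemma~\ref{lm:initial}, the right side of~\eqref{eq:cdf} is therefore the probability that $A+b_B\ge M'$ or $B+b'_A\ge M$ at time $t$.

To identify this event, label the particles of $\eta^+$ from left to right, giving label $0$ to the one that starts at the origin. Then $n_t^+(a)$ is the smallest label at a site $\ge a$, and the second class particle has label $-m'$. The particle with label $k$ is at
\[
X+B+b_B=a+(A+b_B-M').
\]
So $A+b_B\ge M'$ means $n^+_t(a)\le k$.

Label the holes of $\eta^-$ from right to left in the same way. The smallest label at a site $<c$ is $1-c+n_t^-(c)$, and the second class particle has label $-m$. The hole with label $A_0$ is at
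\[
X-A-b'_A=a-L-1-(B+b'_A-M).
\]
So $B+b'_A\ge M$ means $1-(a-L)+n_t^-(a-L)\le A_0$. As $n_t^-(a-L)=n_t^-(a)-N$, this is $n_t^-(a)<k$. This proves~\eqref{eq:cdf}.

Now let $E(k_1,k_2)=\prob_b(n^+_t(a)\ge k_1,\,n^-_t(a)\ge k_2)$, so that~\eqref{eq:cdf} is a formula for $1-E(k+1,k)$. Recall that $n_t^+(a+L)=n_t^+(a)+M$ and $n_t^-(a+L)=n_t^-(a)+N$. Replacing $(a,k)$ by $(a+L,k+M)$ raises the second argument of $E$ by one, and multiplies the summand in~\eqref{eq:Z} by $\sigma/T$. Replacing $(a,k)$ by $(a+L,k+N)$ lowers the first argument by one, and multiplies the summand by $1/(\sigma'T)$. By~\eqref{eq:laps}, the left side of~\eqref{eq:pmf} is
\[
E(k,k)-E(k+1,k)-E(k,k+1)+E(k+1,k+1),
\]
which gives~\eqref{eq:pmf}. Averaging over $b$ with Lemma~\ref{lm:sum} gives~\eqref{eq:unif}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:eigen}]
Let $D_b=\det[v^j(1+v)^{b_j}]$, defined for any integer vector $b$, and let $\mathbf e_j$ be the unit vectors. Passing from $D_b$ to $D_{b+\mathbf e_j}-D_b$ multiplies column $j$ by $v$. Hence
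\begin{equation}\label{eq:free}
\sum_{j=0}^N(D_{b+\mathbf e_j}-D_b)=\Big(\sum_v v\Big)D_b .
\end{equation}
We match the terms on the left with the transitions of the process.
\begin{itemize}
\item If $j<N$ and $b_j=b_{j+1}$, the jump is blocked. The term vanishes because two columns coincide.
\item If $j\ge1$ and $b_j<b_{j+1}$ (recall $b_{N+1}=N'$), the transition is $b\to b+\mathbf e_j$.
\item If $j=0$ and $b_1>0$, the second class particle jumps to the right and $b$ becomes $\tilde b=(0,b_1-1,\dots,b_N-1)$. Here $D_{b+\mathbf e_0}=\sigma D_{\tilde b}$.
\item If $j=N$ and $b_N=N'$, the second class particle is overtaken and $b$ becomes $\tilde b=(0,0,b_1,\dots,b_{N-1})$. The last column of $D_{b+\mathbf e_N}$ is $\psi(v)/v=\alpha/v+\alpha+\beta$. Column $0$ removes the constant $\alpha+\beta$. Moving the last column to the front and using~\eqref{eq:sT}, we get $D_{b+\mathbf e_N}=\sigma'D_{\tilde b}$.
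\end{itemize}
Thus $(D_b)_b$ is an eigenvector, with eigenvalue $\sum v$, of the finite matrix obtained from the generator of $b(t)$ by weighting the two kinds of second class jumps by $\sigma$ and $\sigma'$. The exponential of this matrix computes the expectation in the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:sum}]
We follow the column summation of \cite[Lemma 3.1]{Liu}, summing over $b_N,b_{N-1},\dots,b_1$ in this order. At each stage
\[
\sum_{b_j=b_{j-1}}^{N'}v^j(1+v)^{b_j}=v^{j-1}(1+v)^{M'}-v^{j-1}(1+v)^{b_{j-1}},
\]
and the last term can be dropped because it is column $j-1$. Using $(1+v)^{-M'}=v^M/\psi(v)$, we arrive at
\[
\sum_bD_b=\det\big[1,(1+v)^{M'},\dots,v^{N-1}(1+v)^{M'}\big]=(-1)^N\sigma^{M'}\det\Big[1,v,\dots,v^{N-1},\frac{v^M}{\psi(v)}\Big].
\]
The last determinant, divided by $\det[v^j]$, is the divided difference
\[
\oint\frac{w^M}{\psi(w)\prod_v(w-v)}\frac{\dd w}{2\pi\ii},
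\]
with the contour surrounding $S$ only. The poles at infinity and at the zero of $\psi$, together with~\eqref{eq:sT}, give the value $(1-T^{-1})/(\alpha+\beta)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:initial}]
We prove two partial statements:
\begin{equation}\label{eq:half}
\CT Z_0=1\ \text{ if }A+b_B\ge M',\qquad\qquad \CT Z_0=0\ \text{ if }A+b_B<M'\text{ and }B\le N .
\end{equation}
The rest will follow by exchanging particles and holes.

Let $\phi(w)=\psi(w)/(\alpha(1+w))$. On the roots we have $w^M(1+w)^{N'}=\alpha\phi(w)$. Use this to replace the columns $0,\dots,N$ in~\eqref{eq:Z} by those with indices $B,\dots,B+N$. The cyclic reordering has sign $(-1)^{NB}$, and $\sum_{j=0}^N\lfloor(B+j)/M\rfloor=B$. So the prefactor in~\eqref{eq:Z} cancels, and
\begin{equation}\label{eq:fij}
Z_0=\det\big[\langle\psi f_{ij}\rangle\big]_{i,j=0}^N,\qquad f_{ij}(w)=w^{j-i-1}(1+w)^{d_j}\phi(w)^{-e_j},
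\end{equation}
where $d_j=A-M'+b_{B+j}$ and $e_j=\lfloor(B+j)/M\rfloor$. Note that
\[
d_0\le d_j\le d_0+N',\qquad e_0\le e_j\le e_0+1 .
\]
The scaling $(\alpha,\beta)\to(r\alpha,r\beta)$ does not change $f_{ij}$. If under this scaling the Laurent polynomial $Z_0$ tends to a constant as $r\to0$, or as $r\to\infty$, then that constant is $\CT Z_0$. In taking these limits we may assume $\alpha+\beta\ne0$.

\emph{Case 1: $d_0\ge0$ and $e_0\ge0$.} Let $r\to0$. The roots converge to $0$ and $-1$, and the integrals of $\psi f_{ij}/q$ over fixed small circles around these two points are $O(r)$. The function $f_{ij}$ is regular at $-1$ and has a pole of order at most $M$ at $0$. Moreover $-\psi/q=1+O(w^M)$ near $0$. Hence $\langle\psi f_{ij}\rangle\to\Res_0f_{ij}$. This is $0$ for $j>i$ and $1$ for $j=i$, so $\CT Z_0=1$.

\emph{Case 2: $d_0\ge0$ and $e_0\le-1$.} Now all $e_j\le0$, and the entry equals
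\[
\Big\langle w^{N+j-i}(1+w)^{M'+d_j}\big(w^M(1+w)^{N'}/\alpha\big)^{|e_j|}\Big\rangle .
\]
The function in the brackets is a polynomial in $w$. So the entry is a polynomial in $\beta$, and we may set $\beta=0$. Then $q=(1+w)(w^M(1+w)^{N'}-\alpha)$, and the last factor in the brackets can be replaced by $1$. What remains is a polynomial in $\alpha$, whose value at $\alpha=0$ is $\Res_0w^{j-i-1}(1+w)^{d_j}$. This matrix is again unitriangular, so $\CT Z_0=1$.

\emph{Case 3: $d_0\le-1$ and $e_0\le0$.} As $e_j\le1$, the only finite poles of $\psi f_{ij}$ are at $0$ and $-1$. At infinity it is $O(w^{L-2})$, while $q$ has degree $L+1$. Therefore
\[
\langle\psi f_{ij}\rangle=(\Res_0+\Res_{-1})\frac{f_{ij}}{1-Q/\psi}\ \longrightarrow\ (\Res_0+\Res_{-1})f_{ij}\qquad(r\to\infty).
\]
For $j=0$ the limit is zero, since $f_{i0}$ has no other poles and is $O(w^{-2})$. So $\CT Z_0=0$, and~\eqref{eq:half} is proved.

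\smallskip
We now exchange particles and holes. The map $w\mapsto-1-w$ sends the roots of $q$ to the roots of the polynomial with data $(M',M,(-1)^L\beta,(-1)^L\alpha)$. Send $S$ to $\tilde S=\{-1-u:u\notin S\}$. This interchanges $\sigma$ and $\sigma'$ and preserves $\prod(v-u)$. We claim that
\begin{equation}\label{eq:dual}
G_b(S)=G_{b'}(\tilde S).
\end{equation}
This is a form of the transposition duality of Grothendieck polynomials, whose relation to TASEP is described in \cite{MS}. We prove it directly.

Read the ring from the second class particle to the right and back to itself, counting it as a particle at the start and as a hole at the end. This gives a word with positions $p=0,\dots,L$, containing $M$ particles and $M'$ holes. Put
\[
f_p=w^{\#\text{particles before }p}(1+w)^{\#\text{holes before }p},\qquad
g_p=w^{\#\text{particles after }p}(1+w)^{\#\text{holes after }p}.
\]
For a monic polynomial $f$, the value $\langle f\rangle$ is $0$ if $\deg f<L$ and $1$ if $\deg f=L$. Let $p'$ be a hole. Then $\langle f_pg_{p'}\rangle$ is $0$ for $p<p'$ and $1$ for $p=p'$. If $p>p'$ is a particle, then $f_pg_{p'}$ is $Q$ times a polynomial of degree $p-p'-1$. Replacing $Q$ by $\psi$ leaves degree at most $p-p'<L$, so the value is again $0$.

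Consider the matrix $\mathsf F=[f_p(w)]$, with rows indexed by the roots. Its determinant is the Vandermonde determinant. By the above, the rows of $\mathsf F^{-1}$ indexed by holes are unitriangular combinations of the vectors $(g_{p'}(w)/q'(w))_w$. Jacobi's identity for complementary minors gives
\[
D_b(S)=c(S)\,(-1)^{\sum_j b_j}\det[g_{p'}(u)]_{p'\text{ hole},\,u\notin S},
\]
with $c(S)$ independent of $b$. With $\tilde u=-1-u$, the numbers $g_{p'}(u)$ are $(-1)^{i+b'_i}\tilde u^i(1+\tilde u)^{b_i'}$ for $0\le i\le N'$. Also $\sum_{j=0}^N b_j=\sum_{i=0}^{N'} b'_i$, since both count the pairs in which a hole precedes a particle. Hence $D_b(S)=c'(S)D_{b'}(\tilde S)$ with $c'(S)$ independent of $b$. Dividing by the case $b=0$, $b'=0$ gives~\eqref{eq:dual}.

So~\eqref{eq:half} also holds with $(A,B,b,N,N')$ replaced by $(B,A,b',N',N)$. This covers every case where the lemma asserts the value $1$. Suppose finally that $A+b_B<M'$ and $B+b'_A<M$. If $B\le N$, then~\eqref{eq:half} gives the value $0$. Otherwise $b_B\ge N'$, so $A\le0\le N'$, and the dual statement gives the value $0$.
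\end{proof}

\section{Asymptotic analysis and proof of Theorem~\ref{thm:main}}\label{sec:asym}

Compared with \cite{BL18,Liu}, there is one more integration variable, and it runs over an unbounded line. All estimates must therefore be uniform in this variable, and the integrability has to come from the factor $(T-1)\Gamma$.

\subsection{Setting of the parameters}

Passing to subsequences, we may assume that $\rho=M/(L+1)$ converges. Put
\[
\epsilon=\sqrt{\frac{\rho(1-\rho)}{L+1}},\qquad w=-\rho+\epsilon\xi .
\]
Define $\tau_L,\gamma_L,s_L$ by
\[
t=\tau_L\,\rho(1-\rho)\epsilon^{-3},\qquad a=(1-2\rho)t+\gamma_L(L+1),\qquad k=\rho a-\rho(1-\rho)t+s_L\,\epsilon(L+1).
\]
By~\eqref{eq:time} and~\eqref{eq:ak} they converge to $\tau,\gamma,s$. Let $F(w)=(1+w)^{k-a}w^{-k}e^{tw}$ and
\[
E_L(\xi)=\frac{Q(w)}{Q(-\rho)},\qquad e^{\Phi_L(\xi)}=\frac{F(w)}{F(-\rho)},\qquad\chi(\xi)=-\frac{\rho(1-\rho)}{w(1+w)} .
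\]
Differentiation gives the exact identities
\begin{equation}\label{eq:derivs}
\frac{E_L'(\xi)}{E_L(\xi)}=-\chi(\xi)\,\xi,\qquad\Phi_L'(\xi)=\chi(\xi)\big(-\tau_L\xi^2+\gamma_L\xi+s_L\big).
\end{equation}
Thus $\chi\to1$, $E_L\to e^{-\xi^2/2}$ and $\Phi_L\to\Phi$ locally uniformly. From now on $L$ is large, and the constants $c,C>0$ do not depend on $L$, $y$ or $z$.

\subsection{Choice of integral contour and location of the roots}

For $y\in\R$ and $z$ on the circle~\eqref{eq:circle}, take
\[
\alpha=Q(-\rho)\,z\Big(\frac\rho\epsilon-\ii y\Big),\qquad\beta=Q(-\rho)\,z\Big(\frac{1-\rho}\epsilon+\ii y\Big).
\]
Then $\psi(w)=Q(-\rho)z(\xi-\ii y)$, and $q(w)=0$ becomes $E_L(\xi)=z(\xi-\ii y)$.

For fixed $y$, the integral $\oint\frac{\dd z}{2\pi\ii z}$ extracts the part of a function of $(\alpha,\beta)$ that is homogeneous of degree zero. As $y$ runs over $\R$, the ratio $\alpha/\beta$ winds once around the origin. Computing its logarithmic derivative, we find
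\begin{equation}\label{eq:CT}
\CT Z=\frac1{\epsilon(L+1)}\int_\R\chi(\ii y)\oint Z\,\frac{\dd z}{2\pi\ii z}\,\frac{\dd y}{2\pi},
\qquad\text{where}\quad|\chi(\ii y)|\le\frac1{1+\epsilon^2y^2}.
\end{equation}
Since $\alpha+\beta=Q(-\rho)z/\epsilon$, Stirling's formula gives
\begin{equation}\label{eq:stirling}
\frac{(-1)^N}{\binom{L-1}N(\alpha+\beta)}=-\frac{\sqrt{2\pi}}z\,(1+o(1)),
\end{equation}
with an error that does not depend on $y$ or $z$.

In the strip $|\Re\xi|\le2$ the function $\chi$ is bounded, and
\[
|E_L(\xi)|\ge|E_L(\Re\xi)|\big(1+\epsilon^2(\Im\xi)^2\big)^{(L+1)/2}\ge c\,(1+|\xi|)^{10}.
\]
Also $|z(\xi-\ii y)|\le\max(1,|\xi|)/50$. Together with the convergence of $E_L$, this shows that $|\psi/Q|\le1/2$ in the strip. So $\mu_L=\log(1-\psi/Q)$ is analytic there, and
\begin{equation}\label{eq:mubound}
|\mu_L(\xi)|\le C(1+|\xi|)^{-9},\qquad\mu_L(\xi)\to\mu(\xi).
\end{equation}
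By Rouch\'e's theorem, $q$ has $M$ roots with $\Re\xi>2$ and $M'$ roots with $\Re\xi<-2$. We call these sets $\mathcal R_\RR$ and $\mathcal R_\LL$, and refer to a root by either $w$ or $\xi$.

\begin{lm}\label{lm:roots}
The roots have the following properties.
\begin{enumerate}
\item[(a)] At most $C(1+r^2)$ roots satisfy $|\xi|\le r$.
\item[(b)] Every root satisfies $1+|y|\le(1+|\xi|)|\xi-\ii y|$ and $c\le|w|,|1+w|\le C$.
\item[(c)] Every root satisfies $|\chi(\xi)\xi+(\xi-\ii y)^{-1}|\ge1$. In particular it is simple.
\item[(d)] $\Re\Phi_L\le C-c|\xi|^3$ on $\mathcal R_\LL$, and $-\Re\Phi_L\le C-c|\xi|^3$ on $\mathcal R_\RR$.
\end{enumerate}
\end{lm}

\begin{proof}
(a) The inequality $|1+x|\le e^{\Re x+|x|^2/2}$ gives $|E_L(\xi)|\le e^{|\xi|^2/2}$. Apply Jensen's formula to $E_L(\xi)-z(\xi-\ii y)$, whose modulus at $0$ is at least $1/2$.

(b) The first inequality follows from $|\xi|\ge2$ and $|\xi-\ii y|\ge2$. It implies that at a root
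\begin{equation}\label{eq:level}
\big|\log|E_L(\xi)|\big|\le C\log|\xi| .
\end{equation}
So the roots stay bounded in $w$, and they approach the curve
\[
\mathcal C:\quad|w|^\rho|1+w|^{1-\rho}=\rho^\rho(1-\rho)^{1-\rho}
\]
uniformly. This curve avoids $0$ and $-1$.

(c) We have $|\xi-\ii y|^{-1}\le1/2$. By (b), $|\chi|\ge c$ at the roots, so $|\chi\xi|\ge3/2$ if $|\xi|\ge 2/c$. The same holds for $2<|\xi|<2/c$, because $\chi\to1$. Finally, at a root,
\begin{equation}\label{eq:qprime}
\epsilon\, q'(w)/Q(w)=-\chi(\xi)\xi-(\xi-\ii y)^{-1}.
\end{equation}

(d) Let $f(w)=\Re w+\rho^2\log|w|-(1-\rho)^2\log|1+w|$. By (b) and~\eqref{eq:level}, at a root we have
\[
\Re\Phi_L=t\big(f(w)-f(-\rho)\big)+O(|\xi|).
\]
Fix a small $\delta>0$. If $|w+\rho|\le\delta$, then~\eqref{eq:derivs} gives
\[
\log E_L=-\tfrac12\xi^2(1+O(\delta)),\qquad t\big(f(w)-f(-\rho)\big)=-\tfrac13\tau_L\Re\xi^3+O(\delta|\xi|^3).
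\]
For $|\xi|\ge C$, \eqref{eq:level} then forces $|\Re\xi^2|\le|\xi|^2/10$. Hence $\Re\xi^3\ge|\xi|^3/2$ for left roots, and $\Re\xi^3\le-|\xi|^3/2$ for right roots. This proves the claim for $|w+\rho|\le\delta$.

For the other roots, parametrize $\mathcal C$ by $|1+w|=(1-\rho)e^{\rho r}$ and $|w|=\rho e^{-(1-\rho)r}$. Then $r=0$ only at $w=-\rho$. The quantity
\[
\varphi(r):=\Re w+\rho=\tfrac12\big(|1+w|^2-|w|^2-1\big)+\rho
\]
satisfies $\varphi(0)=0$ and, by strict convexity of the exponential,
\[
\varphi'(r)=\rho(1-\rho)\big[(1-\rho)e^{2\rho r}+\rho e^{-2(1-\rho)r}\big]>\rho(1-\rho)\qquad(r\ne0).
\]
On $\mathcal C$ we have $f(w)-f(-\rho)=\varphi(r)-\rho(1-\rho)r$. So on $\mathcal C\setminus\{-\rho\}$ this difference is nonzero and has the sign of $\Re w+\rho$. By compactness, at the roots with $|w+\rho|\ge\delta$ it is at most $-c$ on the left and at least $c$ on the right. For these roots $|\xi|^3\asymp t$, which completes the proof.
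\end{proof}

\subsection{Asymptotics of $\Omega_{k,a}(S)$}

We begin with $S_0=\mathcal R_\RR$. The argument principle and an integration by parts give
\begin{equation}\label{eq:arg}
\sum_{v\in\mathcal R_\RR}h(v)-Mh(0)=\int h'(w)\mu_L\frac{\dd w}{2\pi\ii},\qquad
\sum_{u\in\mathcal R_\LL}h(u)-M'h(-1)=-\int h'(w)\mu_L\frac{\dd w}{2\pi\ii}.
\end{equation}
The integrals are over a vertical line in the strip. The function $h$ is analytic and $O(|w|)$ on the closed half plane to the right of the line in the first formula, and to the left of it in the second. In particular, for $S=S_0$,
\begin{equation}\label{eq:ground}
\log\sigma=\int\frac{\mu_L}{1+w}\frac{\dd w}{2\pi\ii},\qquad\log\sigma'=-\int\frac{\mu_L}w\frac{\dd w}{2\pi\ii},\qquad\sum_v v=\int\mu_L\frac{\dd w}{2\pi\ii}.
\end{equation}
Define $\Theta_L$ from $\mu_L$ as in~\eqref{eq:mu}. Then~\eqref{eq:arg} also gives
\begin{equation}\label{eq:WH}
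\prod_{v\in\mathcal R_\RR}(w-v)=w^Me^{\Theta_L(\xi)}\quad(\Re\xi<0),\qquad
\prod_{u\in\mathcal R_\LL}(w-u)=(1+w)^{M'}e^{-\Theta_L(\xi)}\quad(\Re\xi>0).
\end{equation}
Multiply the second identity over $w\in\mathcal R_\RR$, and apply~\eqref{eq:arg} to $h=\Theta_L$. Since $e^{-\Theta_L}=\sigma'$ at $w=0$, we obtain
\[
\prod_{v,u}(v-u)=\sigma^{M'}\sigma'^M\exp\Big(-\int_{1+\ii\R}\Theta_L'\,\mu_L\frac{\dd\xi}{2\pi\ii}\Big).
\]
Combined with~\eqref{eq:ground}, this yields
\begin{equation}\label{eq:Omega0}
\Omega_{k,a}(S_0)=\exp\left(\int_{1+\ii\R}(\Phi_L'+\Theta_L')\,\mu_L\frac{\dd\xi}{2\pi\ii}\right).
\end{equation}
By~\eqref{eq:derivs} and~\eqref{eq:mubound}, this is bounded by $C$ and converges to the prefactor in~\eqref{eq:D}.

Every other $S$ has the form $(\mathcal R_\RR\setminus V)\cup U$, with $U=\{\xi_1,\dots,\xi_n\}\subset\mathcal R_\LL$ and $V=\{\zeta_1,\dots,\zeta_n\}\subset\mathcal R_\RR$. By~\eqref{eq:sT} and~\eqref{eq:vdm}, $\Omega_{k,a}(S)$ is a constant independent of $S$ times
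\[
\det[v^j]^2\prod_v\frac{F(v)(1+v)^{M'}}{v^M\,q'(v)} .
\]
Write $q=q_\LL q_\RR$, where the two factors are the products in~\eqref{eq:WH}. Cauchy's determinant formula shows that
\[
\frac{\det[v^j]^2_{v\in S}}{\det[v^j]^2_{v\in S_0}}=\det\Big[\frac1{u-v}\Big]_{u\in U,v\in V}^2\ \frac{\prod_{u\in U}q_\RR(u)^2}{\prod_{v\in V}q_\RR'(v)^2}.
\]
On $\mathcal R_\RR$ we have $q_\RR'=q'/q_\LL$. Inserting~\eqref{eq:WH} and~\eqref{eq:qprime}, we get
\begin{equation}\label{eq:ratio}
\frac{\Omega_{k,a}(S)}{\Omega_{k,a}(S_0)}=\det\left[\frac1{\xi_i-\zeta_j}\right]^2\prod_{\xi\in U\cup V}\omega_L(\xi),\qquad
\omega_L(\xi)=\frac{e^{\pm(\Phi_L(\xi)+2\Theta_L(\xi))}}{\chi(\xi)\xi+(\xi-\ii y)^{-1}},
\end{equation}
with the signs as in~\eqref{eq:omega}.

The function $\Theta_L$ is bounded on the roots, so Lemma~\ref{lm:roots} gives $|\omega_L(\xi)|\le Ce^{-c|\xi|^3}$. Since $|\xi_i-\zeta_j|\ge4$, Hadamard's inequality bounds the squared determinant by $n^n$. Let
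\[
W(S)=C_0^{\,n+1}\prod_{i=1}^n|\xi_i\zeta_i|^2,
\]
where $C_0\ge1$ is any fixed constant. By Lemma~\ref{lm:roots}(a),
\begin{equation}\label{eq:summable}
\sum_SW(S)^5\,|\Omega_{k,a}(S)|\le C\sum_{n\ge0}\frac{C^n\,n^n}{(n!)^2}\le C .
\end{equation}
For the same reasons, the terms with $n>r$, or with an element of $U\cup V$ of modulus greater than $r$, contribute an amount that tends to $0$ as $r\to\infty$, uniformly in $L$.

The solutions of~\eqref{eq:limitbethe} are simple, since $|\xi+(\xi-\ii y)^{-1}|\ge3/2$ at each of them. By Hurwitz's theorem, for fixed $y$ and $z$, the roots in bounded sets converge to these solutions, one to each. Hence $\sum_S\Omega_{k,a}(S)$ converges to $\mathcal D(\gamma)$ term by term, and the series~\eqref{eq:fred} converges absolutely.

\subsection{Asymptotics of the difference operators}

From~\eqref{eq:ground} and~\eqref{eq:derivs}, and separately from~\eqref{eq:sT} and~\eqref{eq:arg}, we obtain two expressions:
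\begin{equation}\label{eq:T0}
\log T(S_0)=-\int_{1+\ii\R}\chi(\xi)\,\xi\,\mu_L(\xi)\frac{\dd\xi}{2\pi\ii}=\int_{1+\ii\R}\frac{\mu_L(\xi)}{\xi-\ii y}\frac{\dd\xi}{2\pi\ii}.
\end{equation}
By~\eqref{eq:sT} and the equation for the roots,
\begin{equation}\label{eq:TS}
\frac{T(S)}{T(S_0)}=\prod_{i=1}^n\frac{E_L(\xi_i)}{E_L(\zeta_i)}=\prod_{i=1}^n\frac{\xi_i-\ii y}{\zeta_i-\ii y}.
\end{equation}
The first expression in each formula shows that, in the limit, multiplying a term by $T$ replaces $\gamma$ by $\gamma-1$ in $\Phi$.

The second expressions give decay in $y$. By~\eqref{eq:mubound} we have $|\log T(S_0)|\le C/(1+|y|)$. By Lemma~\ref{lm:roots}(b), each factor in~\eqref{eq:TS}, and its reciprocal, differs from $1$ by at most $C|\xi_i\zeta_i|^2/(1+|y|)$.

Similarly, $\sigma(S_0)$ and $\sigma'(S_0)$ are $1+O(\epsilon)$ by~\eqref{eq:ground}. Exchanging $\zeta_i$ for $\xi_i$ multiplies $\sigma$ and $1/\sigma'$ by factors $1+O(\epsilon|\xi_i-\zeta_i|)$.

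Now use $|\prod(1+x_i)-1|\le\delta\prod(1+|x_i|/\delta)$, which holds for $0<\delta\le1$. For $C_0$ large it gives
\begin{equation}\label{eq:decay}
|T^{\pm1}-1|\le\frac{W}{1+|y|},\qquad|\sigma-1|,\ |\sigma'^{-1}-1|\le\epsilon W,\qquad
|\Gamma|\le4W^4\Big(\frac1{1+|y|}+\epsilon\Big)^2 .
\end{equation}
In particular, $\sigma$ and $\sigma'$ tend to $1$ in each term, and $\Gamma$ may be replaced by $(1-T^{-1})^2$ in the limit. With~\eqref{eq:summable} and the tail estimate after it, we conclude that for fixed $y$ and $z$,
\begin{align}
\sum_S\Gamma\,\Omega_{k,a}&\to\mathcal D(\gamma)-2\mathcal D(\gamma+1)+\mathcal D(\gamma+2),\label{eq:lim2}\\
\sum_S(T-1)\,\Gamma\,\Omega_{k,a}&\to\mathcal D(\gamma-1)-3\mathcal D(\gamma)+3\mathcal D(\gamma+1)-\mathcal D(\gamma+2).\label{eq:lim3}
\end{align}
Moreover $1/|z|=50(1+|y|)$. So~\eqref{eq:CT},~\eqref{eq:summable} and~\eqref{eq:decay} give
\begin{equation}\label{eq:dom}
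|\chi(\ii y)|\sum_S\Big(1+\frac{|T-1|}{|z|}\Big)|\Gamma\,\Omega_{k,a}|\le\frac C{1+\epsilon^2y^2}\Big(\frac1{1+|y|}+\epsilon\Big)^2\le\frac C{1+y^2}.
\end{equation}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:local}}

Insert~\eqref{eq:CT} and~\eqref{eq:stirling} into~\eqref{eq:unif}, and note that $\epsilon(L+1)\sim\sqrt{\rho(1-\rho)L}$. Dominated convergence, with~\eqref{eq:lim3} and~\eqref{eq:dom}, proves Theorem~\ref{thm:local}(a). For the step initial condition we have $b=0$, $G_b=1$ and $\sigma'^{-M}\Omega_{\hat k,\hat a}=\Omega_{k,a}$. So part (b) follows in the same way from~\eqref{eq:pmf} and~\eqref{eq:lim2}.

Part (a) holds along all sequences satisfying~\eqref{eq:ak}. Hence $p_U$ is continuous and the convergence is locally uniform in $s$. Summing over $k$ in a window of width $O(L^{1/2})$ gives a Riemann sum, and by Proposition~\ref{prop:tight}(a) the remaining values of $k$ are negligible as the window grows. Therefore
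\[
\prob\big(a\le X(t)<a+L\big)\to\int_\R p_U(s,\gamma;\tau)\,\dd s .
\]
Apply this with $a-jL$ in place of $a$ and sum over $j\ge1$. Proposition~\ref{prop:tight}(b) allows us to exchange the sum and the limit, so $\prob(X(t)<a)\to F_X(\gamma;\tau)$.

This holds for every sequence $a$ with $(a-(1-2\rho)t)/L\to\gamma$. Letting that ratio approach $\gamma$ slowly from either side shows that the monotone function $F_X$ is continuous. Its limits at $-\infty$ and $+\infty$ are $0$ and $1$ by Proposition~\ref{prop:tight}(b). Exchanging particles with holes and reflecting the ring preserves the uniform initial condition and sends $(\rho,X)$ to $(1-\rho,-X)$. Since $F_X$ does not depend on $\rho$, it is symmetric. This proves Theorem~\ref{thm:main}. \qed

\appendix
\section{Tail bounds}\label{sec:tails}

\begin{prop}\label{prop:tight}
In the setting of Theorem~\ref{thm:main}, the following sequences are tight:
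\begin{enumerate}
\item[(a)] $L^{-1/2}\big(n_t^+(a)-\rho a+\rho(1-\rho)t\big)$, for any integers $a=(1-2\rho)t+O(L)$;
\item[(b)] $L^{-1}\big(X(t)-(1-2\rho)t\big)$.
\end{enumerate}
\end{prop}

We rely on one outside result. It is Theorem 1.1 of \cite{Liu}, in the range of parameters for which it is proved there (Section 4.1 and Appendix A of that paper). Consider a one-species TASEP on $\Z_L$ started from the uniform measure, with density $\varrho$ in a compact subset of $(0,1)$. If $t=\tau L^{3/2}/\sqrt{\varrho(1-\varrho)}+O(L)$ and $a=(1-2\varrho)t+O(1)$, then
\begin{equation}\label{eq:liu}
\frac{n_t(a)-\varrho a+\varrho(1-\varrho)t}{\sqrt{\varrho(1-\varrho)L}}
\end{equation}
converges in law to a finite random variable.

\begin{proof}[Proof of Proposition~\ref{prop:tight}]
In the setting of~\eqref{eq:liu} the configuration at time $t$ is uniform. So $n_t(a)-n_t(a')-\varrho(a-a')$ has mean zero and variance at most $L$ for all $a,a'$. Hence~\eqref{eq:liu} is tight for every sequence $a$. It remains tight after conditioning on the initial state of site $0$, an event whose probability is bounded below. Our $t$ is admissible whenever $\varrho=\rho+O(L^{-1/2})$. Taking $\varrho=M/L=\rho+O(L^{-1})$ proves (a).

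For (b) we compare two densities, in the manner of Bal\'azs and Sepp\"al\"ainen \cite{BS}. At time $0$, turn $r=\lfloor L^{1/2}\rfloor$ uniformly chosen holes into third class particles. Let $\eta^*$ be the TASEP formed by all three classes. Its density is $\varrho^*=(M+r)/L$, and it starts from the uniform measure conditioned on site $0$ being occupied.

Label the discrepancies between $\eta^*$ and $\eta^-$ from left to right, with label $0$ at the origin, and let the labels keep their order. Then $n^*_t(a)-n_t^-(a)$ is the smallest label at a site $\ge a$. The second class particle has priority over the other discrepancies, so its label never decreases. Consequently
\[
X(t)<a\quad\Longrightarrow\quad n_t^*(a)-n_t^-(a)>0 .
\]
Let $a_0=\lfloor(1-2\rho)t\rfloor$ and $\varrho^-=N/L$. The difference of the two centerings in~\eqref{eq:liu} at $a_0$ is
\[
(\varrho^*-\varrho^-)\big(a_0-(1-\varrho^*-\varrho^-)t\big)=O(L^{1/2}).
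\]
So $Y_L=L^{-1/2}(n_t^*(a_0)-n_t^-(a_0))$ is tight. Moving $a$ to the left by $L$ lowers $n_t^*(a)-n_t^-(a)$ by $r+1>L^{1/2}$. Hence
\[
\prob\big(X(t)<a_0-jL\big)\le\prob(Y_L>j)\qquad\text{for all }j\ge1 .
\]
This controls the left tail. The right tail follows by exchanging particles and holes.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACS} A.~Aggarwal, I.~Corwin and D.~Schmid. Periodic directed landscape. arXiv:2607.18104, 2026.

\bibitem{BFP} J.~Baik, P.~L.~Ferrari and S.~P\'ech\'e. Convergence of the two-point function of the stationary TASEP. In \emph{Singular phenomena and scaling in mathematical models}, Springer, 2014.

\bibitem{BLL} J.~Baik, Y.~Liao and Z.~Liu. Periodic KPZ fixed point with general initial conditions. arXiv:2603.01964, 2026.

\bibitem{BL18} J.~Baik and Z.~Liu. Fluctuations of TASEP on a ring in relaxation time scale. \emph{Comm. Pure Appl. Math.} 71, 2018.

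\bibitem{BL19} J.~Baik and Z.~Liu. Multipoint distribution of periodic TASEP. \emph{J. Amer. Math. Soc.} 32, 2019.

\bibitem{BL21} J.~Baik and Z.~Liu. Periodic TASEP with general initial conditions. \emph{Probab. Theory Related Fields} 179, 2021.

\bibitem{BS} M.~Bal\'azs and T.~Sepp\"al\"ainen. Order of current variance and diffusivity in the asymmetric simple exclusion process. \emph{Ann. of Math.} 171, 2010.

\bibitem{BFMM} C.~Boutillier, P.~Fran\c{c}ois, K.~Mallick and S.~Mallick. A matrix ansatz for the diffusion of an impurity in the asymmetric exclusion process. \emph{J. Phys. A} 35, 2002.

\bibitem{Bru} \'E.~Brunet. Fluctuations of the winding number of a directed polymer in a random medium. \emph{Phys. Rev. E} 68, 2003.

\bibitem{Can} L.~Cantini. Algebraic Bethe ansatz for the two species ASEP with different hopping rates. \emph{J. Phys. A} 41, 2008.

\bibitem{DE} B.~Derrida and M.~R.~Evans. Bethe ansatz solution for a defect particle in the asymmetric exclusion process. \emph{J. Phys. A} 32, 1999.

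\bibitem{FS} P.~L.~Ferrari and H.~Spohn. Scaling limit for the space-time covariance of the stationary totally asymmetric simple exclusion process. \emph{Comm. Math. Phys.} 265, 2006.

\bibitem{GK} Y.~Gu and T.~Komorowski. Fluctuations of the winding number of a directed polymer on a cylinder. \emph{SIAM J. Math. Anal.} 55, 2023.

\bibitem{Liu} Z.~Liu. Height fluctuations of stationary TASEP on a ring in relaxation time scale. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 54, 2018. arXiv:1610.04601.

\bibitem{MS} K.~Motegi and K.~Sakai. Vertex models, TASEP and Grothendieck polynomials. \emph{J. Phys. A} 46, 2013.

\bibitem{PS} M.~Pr\"ahofer and H.~Spohn. Current fluctuations for the totally asymmetric simple exclusion process. In \emph{In and out of equilibrium}, Progr. Probab. 51, Birkh\"auser, 2002.

\bibitem{Pro} S.~Prolhac. Finite-time fluctuations for the totally asymmetric exclusion process. \emph{Phys. Rev. Lett.} 116, 2016.

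\end{thebibliography}

\end{document}
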